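# Nonlinear stability of dipole-mode vector solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipole-mode vector solitons persist in experiments and simulations, but their analytical stability theory has been linear and confined to a weak dipole component. We prove *nonlinear* stability in the standard (2+1)-dimensional saturable model, for all propagation distances and for small perturbations of any shape. Near the cut-off, the dipole branch is orbitally stable. At strong saturation, a stable set of radially asymmetric two-lobed solitons exists for every ratio of the two beam powers up to one. These states minimize the Hamiltonian at fixed powers and fixed overlap of the beams. No vortex-mode soliton does so, even locally.

---

A self-trapped beam in a bulk saturable medium induces a waveguide, and a second, mutually incoherent beam can occupy an excited mode of it. When that mode has two out-of-phase lobes, the composite beam is a *dipole-mode vector soliton*. García-Ripoll *et al.* [1] found these states numerically. Krolikowski *et al.* [2] produced them in a photorefractive crystal, both by phase imprinting and from the break-up of a vortex, and saw them survive over the length of the crystal.

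The strongest stability result known to us is due to Yang and Pelinovsky [3]. They obtained *linear* stability near the cut-off from a perturbation series, with some inputs checked numerically, and treated larger amplitudes by computation. The usual route to nonlinear stability is closed, because at fixed powers the Hamiltonian is lowest when both beams share one nodeless profile. This leaves a basic question: *does a perturbed dipole stay close to a dipole for ever, even when neither beam is weak?*

Here we show that it does, in the regimes stated below. The *overlap* of the two beams is conserved along with their powers, and once it is fixed at zero the dipole becomes a ground state. This is the nonlinear counterpart of the observation in [3] that the negative-energy mode of the dipole only rotates the two beams into each other.

The closest mathematical work concerns orthonormal ground states with a power-law nonlinearity and equal powers [4,5]. From it we borrow the use of a binding inequality and of a dual problem for the potential. The spatial symmetry of those ground states is listed as open in [6]. A conserved matrix is also held fixed in recent work on the radial stability of boson stars [7].

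***Theoretical results.*** We use the model of [2],

$$i\partial_zE_{j}+\Delta E_{j}-\frac{E_{j}}{1+\rho}=0,\qquad \rho=|E_1|^2+|E_2|^2, \tag{1}$$

for $E=(E_1,E_2)\in H^1(\mathbb R^2;\mathbb C^2)$. The nonlinearity is globally Lipschitz, so solutions are global and continuous in $H^1$ [8]. They conserve

$$H(E)=\int|\nabla E|^2+\ln(1+\rho),\qquad M_{jk}(E)=\int E_j\overline{E_k}.$$

The whole matrix $M$ is conserved because both beams see the same real potential.

For $P_1\ge P_2>0$, let $\mathcal E_2(P_1,P_2)$ be the infimum of $H$ under the constraint $M=\mathrm{diag}(P_1,P_2)$, and let $\mathcal G$ be the set of minimizers. Let $\mathcal E_1(P)$ be the infimum for a single beam of power $P$, and put $h(P)=\mathcal E_1(P)/P$. The *binding energy* is

$$g=\mathcal E_1(P_1)+\mathcal E_1(P_2)-\mathcal E_2(P_1,P_2).$$

We use two known facts about a single beam. First, if $h(P)<1$, minimizing sequences are precompact in $H^1$ up to translation [9]. Up to translation and phase, each minimizer is a positive, exponentially decaying radial function with $u'(r)<0$ for $r>0$ [10]. We call it a *fundamental soliton*. Second, $\int|u|^4\le(2/P_c)\|u\|^2\|\nabla u\|^2$, where $P_c=11.70\ldots$ is the Townes power [11]. Here $\|\cdot\|$ is the $L^2$ norm, while distances below are measured in $H^1$.

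**Theorem 1.** *Suppose that $g>0$.*

*(a) The set $\mathcal G$ is nonempty and stable: for every $\varepsilon>0$ there is $\delta>0$ such that $\mathrm{dist}(E(0),\mathcal G)<\delta$ implies $\mathrm{dist}(E(z),\mathcal G)<\varepsilon$ for all $z$.*

*(b) Up to constant phases (a constant unitary mixing if $P_1=P_2$), each element of $\mathcal G$ is a real pair $(u,w)$, and $(ue^{-i\mu_1z},we^{-i\mu_2z})$ solves (1). Here $\mu_1<\mu_2<1$ are the two lowest eigenvalues of $-\Delta+(1+\rho)^{-1}$, and both are simple. Moreover $u>0$, and $w$ has exactly two nodal domains, of opposite sign.*

*(c) No field $(u(r),w(r)e^{im\theta})$ with $m\ne0$ and $w\not\equiv0$ is a local minimizer of $H$ at fixed $M$. This part does not need $g>0$.*

In the notation of [2], $s=1-\mu_1$ and $\lambda=(1-\mu_2)/(1-\mu_1)$. The next three theorems verify the hypothesis $g>0$.

**Theorem 2 (moderate powers).** *For any $A\ge1$ put*

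$$\bar h=\frac{\pi A}{P_1}+\frac1A\Big(\frac{\pi^2}{6}+\frac{\ln^2A}{2}-\frac1A+\frac1{4A^2}\Big),\qquad \bar\mu=\bar h+\min\Big(\frac14,\frac{\bar h}2\Big).$$

*If $\bar\mu<1$, then the fundamental solitons of power $P_1$ guide a second mode, and $g>0$ for all $P_2\le P_1$ with $P_2<P_c\,(1-\sqrt{1-\bar\mu})^{-2}$.*

Substitution gives, for example:

| $A$ | $P_1\ge$ | $\bar\mu\le$ | $g>0$ for $P_2\le$ |
|---|---|---|---|
| 5 | 80 | 0.9964 | 13 |
| 15 | 300 | 0.7569 | 45 |
| 32 | 1000 | 0.5080 | 130 |

**Theorem 3 (strong saturation).** *There is $P_*$ such that $g>0$ whenever $P_1\ge P_*$ and $0<P_2\le P_1$. For these powers, no element of $\mathcal G$ has an intensity $\rho$ that is radially symmetric about any point.*

**Theorem 4 (near the cut-off).** *Suppose that a fundamental soliton of power $P_1$ guides a second mode. For all sufficiently small $P_2$, we have $g>0$, and $\mathcal G$ consists of finitely many orbits under translations, rotations and the two phase shifts. Each orbit is stable by itself. In suitable coordinates, $u$ is even in $x$ and $y$, while $w$ is odd in $x$, even in $y$, and positive for $x>0$.*

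The proof shows that these states bifurcate from a fundamental soliton along a mode $\phi(r)\cos\theta$, and that this branch is locally unique. They are therefore the dipoles of [1–3].

***Variational techniques.*** We treat the waveguide as an independent variable. Let $\Phi(t)=t-1-\ln t$. Then $\ln(1+\rho)=\min_{0<t\le1}[t\rho+\Phi(t)]$, with the minimum attained only at $t=(1+\rho)^{-1}$. Call $W:\mathbb R^2\to(0,1]$ a *waveguide* if $S(W)=\int\Phi(W)$ is finite. Then

$$H(E)=\min_W\Big[\sum_j\langle E_j,(-\Delta+W)E_j\rangle+S(W)\Big], \tag{2}$$

and the only minimizer is $W=(1+\rho)^{-1}$. Since $1-W\in L^2$, the essential spectrum of $-\Delta+W$ is $[1,\infty)$. Let $0\le\mu_1(W)\le\mu_2(W)\le1$ be its first two min–max levels. To guide a second mode means that $\mu_2<1$.

For two orthonormal functions, the expectations of $-\Delta+W$ satisfy $q_1\ge\mu_1$ and $q_1+q_2\ge\mu_1+\mu_2$, and these bounds can be approached simultaneously. A unitary mixing of the beams preserves $H$ and diagonalizes $M$. Hence, if $M$ has eigenvalues $a_1\ge a_2\ge0$, the infimum of $H$ at this $M$ is

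$$\mathcal E_2(M)=\inf_W\,[a_1\mu_1(W)+a_2\mu_2(W)+S(W)]. \tag{3}$$

The case $a_2=0$ gives $\mathcal E_1$. It follows that $\mathcal E_2$ is continuous, $\mathcal E_1$ is nondecreasing, and $h$ is nonincreasing with $h\le1$. From now on $\mathcal E_2$ without an argument means $\mathcal E_2(P_1,P_2)$. We write

$$J(W)=P_1\mu_1(W)+P_2\mu_2(W)+S(W)\ \ge\ \mathcal E_1(P_1)+P_2\,\mu_2(W). \tag{4}$$

A matrix constraint can split in many ways, but the single condition $g>0$ excludes them all.

**Lemma 1.** *Let $g>0$ and $\mathrm{diag}(P_1,P_2)=N+N'$, with $N,N'$ nonzero and positive semidefinite. If $\tau=\min(\operatorname{tr}N,\operatorname{tr}N')$, then*

$$\mathcal E_2(N)+\mathcal E_2(N')\ge\mathcal E_2+\frac{g\tau}{\tau+P_2}.$$

*Proof.* Take any waveguides $W,W'$, and let $X$ be the sum of the brackets in (3) for $(N,W)$ and $(N',W')$. Exchanging the two if necessary, assume $\mu_1\le\mu_1'$. The eigenvalues of $N$ satisfy $a_1\le P_1$ and $a_1+a_2+\operatorname{tr}N'=P_1+P_2$, and

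$$X\ge a_1\mu_1+a_2\mu_2+(\operatorname{tr}N')\,\mu_1'+S+S'.$$

Put $d=\mu_1'-\mu_2$. If $d\le0$, then $X\ge(P_1\mu_1+S)+(P_2\mu_1'+S')\ge\mathcal E_2+g$.

If $d>0$, then $X\ge J(W)+S'+\tau d$, so $X\ge\mathcal E_2+\tau d$. In addition,

$$J(W)+S'=(P_1\mu_1+S)+(P_2\mu_1'+S')-P_2d\ge\mathcal E_2+g-P_2d .$$

The larger of $\tau d$ and $g-P_2d$ is at least $g\tau/(\tau+P_2)$. ∎

*Proof of Theorem 1(a).* Let $H(E^n)\to\mathcal E_2$ and $M(E^n)\to\mathrm{diag}(P_1,P_2)$. The sequence is bounded in $H^1$. No subsequence tends to zero in $L^4$, since $\ln(1+\rho)\ge\rho-\rho^2/2$ would then give $\mathcal E_2\ge P_1+P_2$, contrary to $g>0$. By Lions' lemma [12], a translated subsequence has a weak limit $E\ne0$.

Put $N=M(E)$. Then $M(E^n-E)\to N'=\mathrm{diag}(P_1,P_2)-N$, and the Brezis–Lieb lemma [13] gives

$$H(E^n)=H(E)+H(E^n-E)+o(1).$$

Thus $\mathcal E_2\ge\mathcal E_2(N)+\mathcal E_2(N')$, and Lemma 1 forces $N'=0$. So $E^n\to E$ in $L^2$, and the logarithmic term converges. Lower semicontinuity gives $E\in\mathcal G$. The gradient norms then converge, so $E^n\to E$ in $H^1$.

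Stability follows as in [14]. If it failed, there would be solutions with $\mathrm{dist}(E^n(0),\mathcal G)\to0$ and $\mathrm{dist}(E^n(z_n),\mathcal G)\ge\varepsilon$. By conservation of $H$ and $M$, the sequence $E^n(z_n)$ is of the kind just considered, a contradiction. ∎

*Proof of Theorem 1(b).* Let $E\in\mathcal G$ and $W=(1+\rho)^{-1}$. By (2) and (3), $J(W)=H(E)=\mathcal E_2$. Then (4) gives

$$\mu_2(W)<h(P_2)\le1. \tag{5}$$

Both levels are therefore eigenvalues, and the lower one is simple with a positive eigenfunction. The expectations $q_j$ in the normalized beams satisfy

$$(P_1-P_2)(q_1-\mu_1)+P_2(q_1+q_2-\mu_1-\mu_2)=0.$$

If $P_1>P_2$, both terms vanish, so $E_1$ is the ground state and $E_2$ is a $\mu_2$-eigenfunction. If $P_1=P_2$, first mix the beams so that $E_2$ is orthogonal to the ground state. Then $q_2\ge\mu_2$, and the same conclusion follows. We may take $E_1=u>0$.

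To show that $\mu_2$ is simple we adapt the "no unfilled shells" idea of [15]. Let $\psi$ be any normalized $\mu_2$-eigenfunction. For the admissible field $(u,\sqrt{P_2}\psi)$, the bracket in (2) at $W$ equals $\mathcal E_2$. Hence $W$ is its minimizing waveguide, that is,

$$W=(1+u^2+P_2|\psi|^2)^{-1}.$$

So $|\psi|$ is the same for all such $\psi$. Two real orthonormal eigenfunctions would obey $\psi_1^2=\psi_2^2=(\psi_1+\psi_2)^2/2$, which forces both to vanish. Thus $\mu_2$ is simple and $E_2$ is real up to a phase. It changes sign because it is orthogonal to $u$, and Courant's theorem allows at most two nodal domains. ∎

*Proof of Theorem 1(c).* Replace $e^{im\theta}$ by $\cos\alpha\,e^{im\theta}+\sin\alpha\,e^{-im\theta}$. This changes neither $M$ nor the gradient term. Averaging the logarithm over $\theta$ shows that $H$ changes by

$$\int\ln\frac{1+\sqrt{1-q^2\sin^22\alpha}}{2},\qquad q=\frac{|w|^2}{1+|u|^2+|w|^2}. \tag{6}$$

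This decreases strictly from the vortex at $\alpha=0$ to the pattern $\cos m\theta$ at $\alpha=\pi/4$. ∎

***Binding at moderate powers.*** The dilation $E(\mathbf x)\to t^{-1}E(\mathbf x/t)$ preserves $M$. Differentiating $H$ at $t=1$ shows that every minimizer, with one beam or two, satisfies

$$T:=\int|\nabla E|^2=S(W),\qquad H=2S(W)+\int W\rho\ \ge\ 2S(W). \tag{7}$$

Let $u_0$ be a fundamental soliton of power $P_1$, with waveguide $W_0$. Following [16], use $xu_0$ as a trial second mode. Integration by parts gives $\langle xu_0,(-\Delta+W_0-\mu_1)xu_0\rangle=P_1$, and the uncertainty inequality gives $\|xu_0\|^2\ge P_1^2/(2T)$. Hence $\mu_2(W_0)\le\mu_1+2T/P_1$.

By (7), $\mu_1=h(P_1)-T/P_1$ and $T/P_1\le h(P_1)/2$. Also $T=S\le P_1/4$, because the $\rho$-derivative of $\Phi((1+\rho)^{-1})$ is $\rho/(1+\rho)^2\le1/4$. Therefore

$$\mu_2(W_0)\le h(P_1)+\min\{\tfrac14,\tfrac12h(P_1)\}. \tag{8}$$

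Next, $\mathcal E_2\le J(W_0)=\mathcal E_1(P_1)+P_2\mu_2(W_0)$. Together with (4), this gives

$$g\ge P_2\,[h(P_2)-\mu_2(W_0)],\qquad \mu_2(W)\le\mu_2(W_0)\ \text{ on }\mathcal G. \tag{9}$$

*Proof of Theorem 2.* A Gaussian beam of peak intensity $A$ gives $h(P_1)\le\pi A/P_1+\ell(A)/A$, where $\ell(A)=\int_0^A t^{-1}\ln(1+t)\,dt$. We have $\ell(A)+\ell(1/A)=\pi^2/6+\frac12\ln^2A$ and $\ell(t)\ge t-t^2/4$. So $h(P_1)\le\bar h<1$, and $\mu_2(W_0)\le\bar\mu$ by (8).

For a lower bound on $h$, take one beam of power $P$ and put $y=1+\int\rho^2/(2P)$. The inequality of [11] gives $T\ge P_c(y-1)$. From $\ln(1+\rho)\ge\rho/(1+\rho/2)$ and Jensen's inequality for the measure $\rho/P$, we get $\int\ln(1+\rho)\ge P/y$. Minimizing over $y\ge1$ yields

$$h(P)\ge1-\big(1-\sqrt{P_c/P}\big)_+^2 . \tag{10}$$

In the stated range $h(P_2)>\bar\mu$, and (9) applies. ∎

***Strong saturation.*** At high power the waveguide acts as a cavity with hard walls. We now prove Theorem 3 by making this precise. Put $\Lambda=\frac12\ln P_1$ and $t=P_2/P_1$. All $o(1)$ terms refer to $P_1\to\infty$ and are uniform in $t$. The relevant Bessel zeros satisfy $j_{01}^2=5.783\ldots$, $j_{11}^2=14.68\ldots$ and $j_{02}^2=30.47\ldots$

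*Energy asymptotics.* Place the beams in the two lowest Dirichlet modes of a disc of area $a=[\pi(j_{01}^2P_1+j_{11}^2P_2)/\Lambda]^{1/2}$. The gradient term equals $a\Lambda$. By concavity, the logarithmic term is at most $a\ln(1+2P_1/a)=a\Lambda(1+o(1))$. Thus, also for $P_2=0$,

$$\mathcal E_2\le(2+o(1))\,[\pi\Lambda(j_{01}^2P_1+j_{11}^2P_2)]^{1/2}. \tag{11}$$

For one beam this is sharp. Let $k^2=\sqrt{P_1}/\ln P_1$ and $D=\{u_0>k\}$. Then $\int\ln(1+u_0^2)\ge|D|\Lambda(1-o(1))$. Moreover

$$\|\min(u_0,k)\|^2\le\frac{k^2\,\mathcal E_1(P_1)}{\ln(1+k^2)}=o(P_1),$$

so $\|(u_0-k)_+\|^2=P_1(1-o(1))$. The Faber–Krahn inequality gives $T\ge\pi j_{01}^2P_1(1-o(1))/|D|$. Adding the two lower bounds and minimizing over $|D|$, we find

$$\mathcal E_1(P_1)=(2+o(1))\,j_{01}(\pi\Lambda P_1)^{1/2}. \tag{12}$$

*Binding.* If $t\le2/5$, then $h(P_2)\ge h(2P_1/5)=(\sqrt{5/2}+o(1))\,h(P_1)$. Since $\sqrt{5/2}>3/2$, Eqs. (8) and (9) give $g>0$. If $2/5\le t\le1$, Eqs. (11) and (12) give

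$$g/\mathcal E_1(P_1)\ge1+\sqrt t-\sqrt{1+2.54\,t}-o(1).$$

This is positive for large $P_1$, because $2\sqrt t>1.54\,t$ on that interval.

*A bound on the cavity area.* For a minimizer, (5), (8) and (9) give $\mu_2\le\min\{\frac32h(P_1),h(P_2)\}$, while (7) gives $2S\le\mathcal E_1(P_1)+\mathcal E_1(P_2)$. In each of the two ranges of $t$, Eq. (12) then yields

$$2\mu_2S\le\big(1+\sqrt{5/2}+o(1)\big)\,\mathcal E_1(P_1)^2/P_1 .$$

Since $2j_{01}^2(1+\sqrt{5/2})<29.9$, for large $P_1$ we have

$$\mu_2S\le29.9\,\pi\Lambda. \tag{13}$$

*Symmetry breaking.* Suppose that $\rho$ is radial along a sequence of minimizers with $P_1\to\infty$. The eigenvalues are simple, so $u$ and $w$ are radial too. Use the coordinate $\sqrt{\mu_2}\,\mathbf x$, and let $f_1,f_2$ be the normalized modes. Every $f$ in their real span satisfies

$$\int|\nabla f|^2+(W/\mu_2)f^2\le\int f^2. \tag{14}$$

In this coordinate the set $\Omega=\{W<\Lambda\mu_2\}$ has area at most $\mu_2S/\Phi(\Lambda\mu_2)$. Since $\Lambda\mu_2\le P_1^{-1/2+o(1)}$, we have $\Phi(\Lambda\mu_2)\ge\Lambda(1-o(1))$. So eventually $|\Omega|\le30\pi$, by (13).

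By (14), each $f_j$ has mass at most $1/\Lambda$ outside $\Omega$. Radial functions bounded in $H^1$ obey $f(r)^2\le C/r$, so the mass in $\Omega\cap\{r>R\}$ is $O(1/R)$. A subsequence therefore converges strongly in $L^2$. The limits, again called $f_1,f_2$, are radial and orthonormal, and $\|\nabla f\|\le\|f\|$ on their span. Their mass outside $\Omega$ tends to zero, so the set $O=\{f_1^2+f_2^2>0\}$ has area at most $30\pi$.

In the variable $\sigma=r^2$,

$$\|f\|^2=\pi\int f^2\,d\sigma,\qquad \|\nabla f\|^2=4\pi\int\sigma f_\sigma^2\,d\sigma .$$

The set $O$ is a union of $\sigma$-intervals, and both functions vanish at their nonzero endpoints. Slide the intervals toward the origin to close all gaps. This preserves $L^2$ products and does not increase gradient norms.

We obtain a two-dimensional space of radial Dirichlet functions on a disc of area at most $30\pi$, on which $\|\nabla f\|\le\|f\|$. But the second radial eigenvalue of that disc is at least $j_{02}^2/30>1$. This contradiction proves Theorem 3. ∎

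***Near the cut-off.*** We need two spectral facts about a fundamental soliton $u$. Write $V=u^2/(1+u^2)$, $s=1-\mu_1$ and $p=-u'/u$. Then

$$u''+u'/r=(s-V)u,\qquad V'=-2pV(1-V)<0 .$$

The first fact is a level ordering, in the spirit of [17].

**Lemma 2.** *If $\mu_2<1$, its eigenspace is spanned by two modes $\phi(r)\cos\theta$ and $\phi(r)\sin\theta$.*

*Proof.* We first show that $1/u$ is convex in $\sigma=r^2$. This is equivalent to $Z\ge0$, where

$$Z=p'-p/r+p^2=2p^2-2p/r+V-s .$$

Differentiation, using the soliton equation, gives

$$(r^2u^2Z)'=2p\,r^2u^2\,(p/r+V^2-s).$$

On a maximal interval where $Z<0$, we have $(p/r)'=(Z-p^2)/r<0$, so the last factor decreases. The derivative of $r^2u^2Z$ can then change sign only from positive to negative. This is impossible, since $r^2u^2Z$ is negative inside the interval and vanishes at both ends, including $0$ and $\infty$.

It follows that $V^{-1/2}=\sqrt{1+u^{-2}}$ is convex in $\sigma$, that is,

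$$2VV_{\sigma\sigma}\le3V_\sigma^2. \tag{15}$$

Harmonics with $|m|\ge2$ lie strictly above the lowest $m=1$ level. So it suffices to exclude a radial $\mu_2$-eigenfunction $v$. Such a function would have exactly one zero $r_0$, and we take $v(0)>0$. With $b=1-\mu_2>0$, it solves $(rv')'=-r(V-b)v$.

A decaying solution has $vv'<0$ wherever $V\le b$, because $rvv'$ increases to zero there. Hence $v$ has an extremum $r_1>r_0$ with $V>b$ on $[0,r_1]$, and the equation shows that $v'<0$ on $(0,r_1)$. On this interval, (15) implies that

$$\Theta=\sigma+\frac{2(V-b)}{V_\sigma}\quad\text{satisfies}\quad\Theta_\sigma=3-\frac{2(V-b)V_{\sigma\sigma}}{V_\sigma^2}>0 .$$

Let $K=-\partial_r^2-r^{-1}\partial_r+r^{-2}+b-V$. Direct calculation gives $Kv'=V'v$ and $K(r^2v')=V'\Theta v$. Let $c$ be the value of $\Theta$ at $r_0$, so that $c<r_0^2$.

On the interval $\sqrt{c_+}<r<r_1$, the function $\chi=(r^2-c)v'$ is negative and vanishes at both ends. It satisfies $K\chi=V'v\,(\Theta-c)$, which is positive except at $r_0$. Hence $\int\chi K\chi\,r\,dr<0$ over this interval. Extended by zero, $\chi\cos\theta$ is orthogonal to $u$ and has Rayleigh quotient below $\mu_2$, a contradiction. ∎

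The second fact concerns $L=-\Delta+s-V-2V(1-V)$. Minimality gives $L\ge0$ on $u^\perp$, while $\langle u,Lu\rangle<0$. So $L$ has exactly one negative eigenvalue.

**Lemma 3.** *If a real $\xi\in H^2$ satisfies $L\xi=\gamma u$ and $\langle\xi,u\rangle=0$, then $\xi$ is a combination of $\partial_xu$ and $\partial_yu$, and $\gamma=0$.*

*Proof.* In the sector $m=1$, the function $u'$ is a nodeless zero mode, hence the ground state. Higher sectors are strictly positive. It remains to exclude a radial $\xi\ne0$. We have

$$L(ru')=2(V-s)u,\qquad L(u+ru')=2(V^2-s)u,\qquad\langle u,u+ru'\rangle=0 .$$

So $\xi$ is orthogonal to both $u$ and $V^2u$. As $V$ is strictly decreasing, $\xi$ must change sign at least twice. We show that it cannot.

If $\gamma=0$, then $\xi$ is the second radial eigenfunction of $L$ and changes sign once. This is the argument of [18], and it shows that $L$ has no radial kernel.

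Otherwise, scale $\xi$ so that $\gamma=-1$. Let $\eta$ be the radial solution of $L\eta=0$ on $r>0$ that decays and is positive at large $r$. By the oscillation theorem it has exactly one zero $r_*$. It is singular at the origin, with $r\eta'\to\kappa>0$. For regular decaying radial $f$, Green's formula reads

$$\int_0^\infty\eta\,Lf\,r\,dr=-\kappa f(0).$$

Taking $f=ru'$ gives $\int\eta(V-s)u=0$. Green's formula on $(r_*,\infty)$ gives

$$2\int_{r_*}^\infty\eta(V-s)u\,r\,dr=-r_*^2\,u'(r_*)\,\eta'(r_*)>0,$$

so $V(r_*)>s$. Furthermore,

$$(V(r_*)-s)\int\eta u=\int\eta\,(V(r_*)-V)\,u>0 .$$

Thus $\int\eta u>0$, and taking $f=\xi$ shows that $\xi(0)>0$.

The restriction of $\xi$ to any maximal interval of positivity is a negative direction for $L$, so there is only one such interval. It contains the origin, and hence $\xi$ changes sign at most once. ∎

*Proof of Theorem 4.* By (9) and (10), $g>0$ for all $P_2\le P_c$. Let $P_2\to0$, take $(u,w)\in\mathcal G$ as in Theorem 1(b), and put $\psi=w/\sqrt{P_2}$. Since

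$$H(u,0)\le H(u,w)\le\mathcal E_1(P_1)+P_2,$$

a translated subsequence of $u$ converges in $H^1$ to a fundamental soliton $u_0$.

The difference of the corresponding waveguides tends to zero in $L^2$, so the operators converge in the norm resolvent sense. By (9), $\mu_2$ stays away from $1$. Along a further subsequence, $(u,\psi,\mu_1,\mu_2)$ therefore converges in $H^2\times H^2\times\mathbb R^2$. By Lemma 2, the limit of $\psi$ is $\phi\cos\theta$ after a rotation. A small translation followed by a small rotation then arranges that

$$\begin{gathered}(-\Delta+W-\mu_1)u=0,\qquad(-\Delta+W-\mu_2)\psi=0,\\ \|u\|^2=P_1,\quad\|\psi\|^2=1,\quad\langle u,\nabla u_0\rangle=0,\quad\langle\psi,\phi\sin\theta\rangle=0,\end{gathered} \tag{16}$$

where $W=(1+u^2+P_2\psi^2)^{-1}$.

The linearization of (16) at the limit point, with $P_2=0$, is injective. Indeed, Lemma 3 and the constraints on $u$ give $\delta u=0$ and $\delta\mu_1=0$. The second equation then gives $\delta\mu_2=0$, and Lemma 2 with the constraints on $\psi$ gives $\delta\psi=0$.

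The linearization is Fredholm because $\mu_1,\mu_2<1$, so it is bounded below. Consequently, for each small $P_2$, the system (16) has at most one solution in a fixed ball around the limit point.

Both the system and the ball are invariant under

$$(u,\psi)\to(u,\psi)(x,-y)\qquad\text{and}\qquad(u,\psi)\to(u,-\psi)(-x,y).$$

Uniqueness gives the stated parities. Since $w$ has only two nodal domains, it has one sign in each half-plane, strictly so by the maximum principle.

Finally, the fundamental solitons of power $P_1$ form a compact set, and each is isolated by Lemma 3. They are thus finite in number, and each gives rise to at most one orbit in $\mathcal G$. Distinct orbits are a positive distance apart and solutions are continuous in $z$, so Theorem 1(a) applies to each orbit separately. ∎

***Theory vs experiment.*** These results explain two features of the observations in [2] at the level of the model (1). The dipole is robust because no field with the same conserved matrix has lower energy. The vortex always has a strictly downhill path, Eq. (6), to a dipole pattern with that same matrix. The latter statement is energetic. It does not prove that a vortex decays, and it is compatible with the linear stability of weak vortices found in [3].

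The theorems do not describe the crystal quantitatively. Its response is anisotropic and nonlocal, and the experiments had a saturation of order unity. They mostly used equal powers, which we reach only above a threshold $P_*$ that we have not made explicit.

Some questions also remain within the model. Away from the cut-off we prove stability of the set $\mathcal G$, but not uniqueness or mirror symmetry of its elements. In the part of the range of Theorem 2 not covered by Theorems 3 and 4, we have not excluded that the two nodal domains are concentric. Dipoles that carry more power than the nodeless beam lie outside the method.

To summarize, conservation of the beam overlap makes the dipole-mode vector soliton a constrained ground state. This yields its nonlinear stability near the cut-off, where only linear stability was known. At strong saturation it yields radially asymmetric two-component solitons that are stable for all distances, up to and including equal beam powers.

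---

[1] J. J. García-Ripoll, V. M. Pérez-García, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. Lett. **85**, 82 (2000).

[2] W. Krolikowski, E. A. Ostrovskaya, C. Weilnau, M. Geisser, G. McCarthy, Yu. S. Kivshar, C. Denz, and B. Luther-Davies, Phys. Rev. Lett. **85**, 1424 (2000).

[3] J. Yang and D. E. Pelinovsky, Phys. Rev. E **67**, 016608 (2003).

[4] D. Gontier, M. Lewin, and F. Q. Nazar, Arch. Ration. Mech. Anal. **240**, 1203 (2021).

[5] R. L. Frank, D. Gontier, and M. Lewin, Commun. Math. Phys. **384**, 1783 (2021).

[6] B. Chen, Y. Guo, Y. Luo, and Z. Yan, arXiv:2609.14568.

[7] E. Chávez Nambo and O. Sarbach, arXiv:2605.27529.

[8] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[9] M. Shibata, Manuscripta Math. **143**, 221 (2014); see also T.-C. Lin, M. R. Belić, M. S. Petrović, and G. Chen, arXiv:1208.6259.

[10] B. Gidas, W.-M. Ni, and L. Nirenberg, Adv. Math. Suppl. Stud. **7A**, 369 (1981).

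[11] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[12] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).

[13] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[14] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[15] V. Bach, E. H. Lieb, M. Loss, and J. P. Solovej, Phys. Rev. Lett. **72**, 2981 (1994).

[16] L. E. Payne, G. Pólya, and H. F. Weinberger, J. Math. and Phys. **35**, 289 (1956).

[17] B. Baumgartner, H. Grosse, and A. Martin, Phys. Lett. B **146**, 363 (1984).

[18] S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
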